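\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Random Walk Excited Through a Random Window]
{The Phase Transition for a Random Walk Excited By Its Recent History Through a Random Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Before each step, a walk on $\mathbb Z$ samples a window length $N$, looks at its last $N$ steps, and follows their majority with a fixed probability between $\frac12$ and $1$. If $N$ is bounded, the walk has a single speed. In general its steps form the Bramson--Kalikow chain, and the speed may depend on the initial history. We show that, at every strength of the excitation, this phase transition sets in when $P(N>n)$ is of order $1/\log n$, up to powers of $\log\log n$. If $P(N>n)$ is at least a large constant times $\log\log n/\log n$, there is always a phase transition; the windows need not be lacunary. For tails that decay like a power of $n$, or like $(\log n)^{-\alpha}$ with $\alpha>1$, there is no phase transition for almost every choice of the weights of the windows.
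\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{intro}
Pinsky \cite{P1} studied a walk on $\mathbb Z$ whose probability of a right step is $p_1$ or $p_0<p_1$, according to whether or not the number of right steps in a window of length $N$ reaches a threshold $M$. The contents of the window form an irreducible finite Markov chain, so the walk has one speed, however it is started. For long windows the two speeds $2p_0-1$ and $2p_1-1$ compete, and he showed that one of them wins unless $\frac MN$ approaches a critical fraction. (See \cite{P2} for general increments.) When $p_0=1-p_1$, the critical fraction is $\frac12$, which is the majority rule.

In this paper we ask when the competition ends in the coexistence of two speeds. This cannot happen with a bounded window, so we let the window be random.

Let $w=\{w_n\}_{n=1}^\infty$ be nonnegative weights with $\sum_nw_n\le1-2\epsilon$, for some $\epsilon>0$. A \emph{history} is a sequence of steps $\sigma_t\in\{-1,1\}$, $t\le0$. Given a history, we put $X_0=0$ and $X_t-X_{t-1}=\sigma_t$ for all $t\in\mathbb Z$, and we generate the later steps by the rule
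\begin{equation}\label{rule}
P(\sigma_{t+1}=1\mid\sigma_u,\ u\le t)=\frac12+\frac12\sum_{n=1}^\infty w_n\sgn(X_t-X_{t-n}),\quad t\ge0,
\end{equation}
where $\sgn0=0$. Thus the walk chooses the window $N=n$ with probability proportional to $w_n$, and then applies the majority rule with $p_1=1-p_0=\frac12(1+\sum_nw_n)$. Ties are broken by a fair coin. The \emph{tail} of the weights is
$$
T(n)=\sum_{j>n}w_j=(p_1-p_0)P(N>n).
$$

Let $X^+$ and $X^-$ be the walks whose histories consist only of right steps and only of left steps, respectively. The following is a standard consequence of monotonicity; compare \cite{H1}.

\begin{proposition}\label{basic}
There is a number $s(w)\ge0$ such that $\lim_{t\to\infty}\frac{X^\pm_t}t=\pm s(w)$ a.s. If $s(w)=0$, then the walk has speed zero from every history, the steps have exactly one stationary law satisfying \eqref{rule}, and the shifted steps converge weakly to this law from every history. If $s(w)>0$, then there are at least two such stationary laws.
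\end{proposition}

We say that there is a \emph{phase transition} if $s(w)>0$.

The stationary laws are the $g$-measures of the model of Bramson and Kalikow \cite{BK}, the first example of a positive continuous $g$-function with more than one $g$-measure. In that model the weights are carried by a sequence of odd windows $m_1<m_2<\cdots$. Bramson and Kalikow obtained a phase transition for slowly decaying geometric weights, provided that the $m_j$ grow fast enough; see also \cite{L,F}. Gallesco, Gallo and Takahashi \cite{GGT1} gave explicit conditions. For instance, for weights proportional to $(\frac23)^j$ they take the tower $m_{j+1}=577^{m_j}$. In the other direction, the theorem of Johansson and \"Oberg \cite{JO} rules out a phase transition when $\sum_nT(n)^2<\infty$. That criterion is essentially optimal for general $g$-functions \cite{BHS,DF}, but the examples showing this are of a different form.

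So the known conditions leave open everything between tails of order $n^{-1/2}$ and the extremely heavy tails produced by towers. The problem of finding a sharp transition for this model is posed in \cite{GGT1}, and is raised again in \cite{GGT2}. We show that the transition lies at $T(n)\approx1/\log n$.

\begin{theorem}\label{coexist}
There is an absolute constant $C_0$ with the following property. If
\begin{equation}\label{heavy}
T(n)\ge C_0\frac{\log\log n}{\log n}\quad\text{for all sufficiently large } n,
\end{equation}
then $s(w)>0$.
\end{theorem}

\noindent\textbf{Remark 1.} The condition involves only the tail. The excitation may be arbitrarily weak, and every $w_n$ may be positive. As noted in \cite{GGT2}, the earlier conditions for a phase transition all have lacunary windows.

\noindent\textbf{Remark 2.} If $w_{m_j}$ is proportional to $\theta^j$, for any $\theta\in(0,1)$, then \eqref{heavy} holds as soon as $\log m_j\ge\rho^j$ for some $\rho>1/\theta$. So doubly exponential windows suffice in place of a tower.

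\medskip

The converse concerns almost every weight sequence. Fix an integer $L\ge2$, and divide the windows into the blocks $B_0=\{1\}$ and $B_k=\{n:L^{k-1}<n\le L^k\}$, $k\ge1$. Let $\{q_n\}$ and $\{v_n\}$ be nonnegative sequences with $\sum_n(q_n+v_n)<1$. Let $\{U_k\}$ be IID and uniform on $[0,1]$, and put
\begin{equation}\label{random}
w_n=q_n+U_kv_n,\quad n\in B_k.
\end{equation}
These weights are sampled once, and then the walk is run with them. Assume that for some sequence $\{b_k\}$, some $C<\infty$ and all large $k$,
\begin{equation}\label{blocks}
\sum_{n\in B_k}q_n\le Cb_k,\qquad C^{-1}b_k\le\sum_{n\in B_k}v_n\le Cb_k.
\end{equation}

\begin{theorem}\label{unique}
Let $w$ be given by \eqref{random} and \eqref{blocks}. Then $s(w)=0$ for almost every $\{U_k\}$ in each of the following cases.

\noindent i. $b_k=\theta^k$, for some $\theta\in(0,1)$.

\noindent ii. $b_k=k^{-1-\alpha}$, for some $\alpha>1$; or $b_k=k^{-2}(\log k)^{-125}$.
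\end{theorem}

\noindent\textbf{Remark 1.} There is no restriction on the strength of the excitation, and $v$ may be multiplied by an arbitrarily small constant. The perturbation preserves the symmetry between right and left, so it does not act as a bias.

\noindent\textbf{Remark 2.} In part (ii), $T(n)$ is almost surely of order $(\log n)^{-\alpha}$, or of order $(\log n)^{-1}(\log\log n)^{-125}$. Thus Theorem \ref{coexist} is sharp up to a power of $\log\log n$. We have not tried to optimize this power.

\noindent\textbf{Remark 3.} It is asked in \cite{GGT2} whether a model in a class containing \eqref{rule} can have a phase transition when its variations lie in some $\ell^p$. The $n$th variation of \eqref{rule} is between $T(2n)$ and $T(n)$. So the $\ell^p$ models are those with $T(n)=O(n^{-\gamma})$ for some $\gamma>0$, and any such weight sequence can serve as $q$ in part (i). Hence any example of the form \eqref{rule} would be destroyed by almost every small perturbation \eqref{random}. We do not prove that the exceptional null set in Theorem \ref{unique} is empty, and we do not decide any individual sequence such as $w_n=cn^{-5/4}$.

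\medskip

The two theorems give the phase diagram for geometrically growing windows with polynomial weights, apart from the critical exponent itself.

\begin{corollary}
Let $m_k\in B_k$ for $k\ge1$, let $\gamma>1$, and let $0<c<c'$ satisfy $c'\sum_kk^{-\gamma}<1$. Put $w_{m_k}=\zeta_kk^{-\gamma}$ with $\zeta_k\in[c,c']$, and let the other weights vanish. If $\gamma<2$, there is a phase transition for every $\{\zeta_k\}$. If $\gamma>2$, there is no phase transition for Lebesgue-almost every $\{\zeta_k\}$.
\end{corollary}

In this family, $\gamma>2$ is precisely the condition $E\log N<\infty$.

Both proofs use the path of the walk. As long as the walk stays above a previous record, every window that reaches back beyond that record has a right majority. The long windows then act as a constant drift of size $T(n)$.

For Theorem \ref{coexist}, we show that this drift decides the direction of the walk on scale $n$ once it exceeds the width $1/\log n$ of a sharp threshold. This uses the influence inequality of \cite{KKL,BKKKL,T}, in the spirit of \cite{FK}. We then obtain a positive speed from regeneration times of the kind used for random walks in random environments \cite{SZ}.

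For Theorem \ref{unique}, we observe that the drift $T(L^k)$ is independent of the weights of the shorter windows. It is therefore unlikely to be only just strong enough to sustain a phase. If it sustains the phase with room to spare, then a run in the opposite direction sustains itself too, and such runs destroy the phase. The use of disorder to exclude coexistence recalls \cite{AW}, although the mechanism here is different.

Section \ref{auxiliary} introduces an auxiliary walk and contains the proof of Proposition \ref{basic}. Section \ref{sharp} gives the sharp threshold estimate, and Theorem \ref{coexist} is proved in section \ref{proofcoexist}. The two parts of Theorem \ref{unique} are proved in sections \ref{proofi} and \ref{proofii}. The letters $c$ and $C$ denote positive constants that do not depend on the scale and may change from line to line.

\section{A monotone coupling and an auxiliary walk}\label{auxiliary}
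Let $\{\xi_t\}_{t\in\mathbb Z}$ be IID and uniform on $[0,1]$. We construct all walks from these variables, by letting $\sigma_{t+1}=1$ if and only if $\xi_{t+1}$ is at most the right hand side of \eqref{rule}. For $n\ge1$ and $H\in\mathbb R$, the \emph{$(n,H)$-walk} is constructed in the same way, with the right hand side of \eqref{rule} replaced by
\begin{equation}\label{trunc}
\frac12+\frac12\Big(\sum_{j=1}^nw_j\sgn(X_t-X_{t-j})+H\Big).
\end{equation}
Let $W^{n,H}$ be the $(n,H)$-walk whose history consists only of right steps.

By induction, all steps are nondecreasing in the history and in $H$, and nonincreasing in each $\xi_t$. Negating the history and $H$, and replacing each $\xi_t$ by $1-\xi_t$, almost surely negates the walk. We call this \emph{reflection}. For the original walk, and for the $(n,H)$-walk with $|H|\le T(n)$, the step $\sigma_t$ is to the right if $\xi_t\le\epsilon$, and to the left if $\xi_t>1-\epsilon$.

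Let $0\le u<t$ and $H\le H'$, and suppose that \eqref{trunc} takes values in $[0,1]$ for both $H$ and $H'$. Taking expectations in \eqref{trunc} and using monotonicity gives
\begin{equation}\label{gain}
E(W^{n,H'}_t-W^{n,H'}_u)\ge E(W^{n,H}_t-W^{n,H}_u)+(H'-H)(t-u).
\end{equation}
Also $E(W_t^{n,0}-W_u^{n,0})\ge0$, by monotonicity and reflection.

\begin{proof}[Proof of Proposition \ref{basic}]
Start the walk at time $-u$ from a history of right steps. As $u\to\infty$, the steps decrease to a sequence $\sigma^*$, which is stationary and ergodic because it is a factor of $\xi$. It satisfies \eqref{rule}, since the right hand side of \eqref{rule} is continuous in the past. Let $s(w)=E\sigma^*_0$. This is the limit of the mean of the $t$th step of $X^+$ as $t\to\infty$.

The steps of $X^+$ dominate $\sigma^*$, so $\liminf X^+_t/t\ge s(w)$. The increments of any walk over consecutive intervals of length $\ell$ are dominated by IID copies of $X_\ell^+$. Hence $\limsup X_t/t\le\lim_\ell EX_\ell^+/\ell=s(w)$. Reflection gives the corresponding lower bound and the speed of $X^-$.

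If $s(w)=0$, then the probability that the $t$th steps of $X^+$ and $X^-$ differ tends to zero. The steps from every other history lie between them, which gives the weak convergence and the uniqueness. If $s(w)>0$, then $\sigma^*$ and $-\sigma^*$ have distinct stationary laws.
\end{proof}

Let $\mathcal E(n,\tau)$ be the set of paths $x$ with $x_0=0$ such that
$$
x_t>0\ \text{ for }1\le t\le\tau,\qquad x_t>x_u\ \text{ whenever }0\le u<t\le\tau\text{ and }t-u>n.
$$
This event is increasing in the steps. For $\tau\le n$, the second condition is void. Define
$$
\psi(n,\tau,H)=P\big(W^{n,H}\in\mathcal E(n,\tau)\big).
$$
This function is continuous and nondecreasing in $H$, is nonincreasing in $\tau$, and depends on the weights only through $w_1,\dots,w_n$. We call a history an \emph{$a$-record} if $X_0>X_{-j}$ for $1\le j\le a$. Every history is a $0$-record.

\begin{lemma}\label{compare}
\noindent i. If one of $X^+$ and $W^{n,T(n)}$ lies in $\mathcal E(n,\tau)$, then the two agree on $[0,\tau]$. In particular, $\psi(n,\tau,T(n))=P(X^+\in\mathcal E(n,\tau))$.

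\noindent ii. Let $X$ start from an $a$-record, and let $W=W^{n,T(n)-2T(a)}$. If $W\in\mathcal E(n,\tau)$, then each of the first $\tau$ steps of $X$ is at least the corresponding step of $W$.
\end{lemma}

\begin{proof}
Suppose that the claim holds up to time $t<\tau$. In (i), every window longer than $n$ then has a positive increment at time $t$. So \eqref{rule} and \eqref{trunc} agree at that time.

In (ii), consider the sign of $X_t-X_{t-j}$. If $j\le t$, it is at least the corresponding sign for $W$, which equals $1$ when $j>n$. If $t<j\le t+a$, it equals $1$, because $X_t\ge0>X_{t-j}$. The remaining windows have total weight at most $T(a)$. Thus
$$
\sum_{j\ge1}w_j\sgn(X_t-X_{t-j})\ge\sum_{j\le n}w_j\sgn(W_t-W_{t-j})+T(n)-2T(a),
$$
and the claim holds at time $t+1$.
\end{proof}

Call a time $t\ge1$ a \emph{summit} if $X_u>0$ for $0<u\le t$, and $X_u<X_t$ for $0\le u<t$. For real $a\ge0$ and $t>0$, let $\pi(a,t)$ be the infimum, over all $a$-records, of the probability that there is a summit at some time $\ge t$. It is nondecreasing in $a$ and nonincreasing in $t$, and it is positive.

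\begin{lemma}\label{summit}
One has
\begin{align}
&\pi(a,t+t')\ge\pi(a,t)\,\pi(t,t');\label{chain}\\
&\pi(a,\tau-n)\ge\psi\big(n,\tau,T(n)-2T(a)\big),\quad\tau>n;\label{long}\\
&\pi(a,y)\ge P\big(W^{\ell,T(\ell)-2T(a)}\text{ hits $y$ by time $\ell$, before returning to }0\big),\label{high}
\end{align}
where $n,\tau,\ell,y$ are positive integers.
\end{lemma}

\begin{proof}
At the first summit at a time $\ge t$, the past is a $t$-record. A summit of the walk restarted there is also a summit of the original walk. This gives \eqref{chain}.

If $X\in\mathcal E(n,\tau)$, then the first time at which $X$ attains its maximum over $[0,\tau]$ is a summit, and it is at least $\tau-n$. If $X$ hits $y$ before returning to $0$, then the hitting time is a summit, and it is at least $y$. So \eqref{long} and \eqref{high} follow from Lemma \ref{compare}(ii).
\end{proof}

Let $D=\inf\{t\ge1:X_t^+\le0\}$ and $p=P(D=\infty)$. The next lemma lists the consequences of a phase transition that we will use in the proof of Theorem \ref{unique}.

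\begin{lemma}\label{conseq}
Assume that $s=s(w)>0$. Then $p>0$,
\begin{equation}\label{stable}
\liminf_{n\to\infty}\psi(n,Kn,T(n))\ge p\quad\text{for every integer }K\ge1,
\end{equation}
and
\begin{equation}\label{rare}
\lim_{t\to\infty}t\,\pi(0,t)=0.
\end{equation}
\end{lemma}

\begin{proof}
For some $t_0$, the event $\{X_t^+>0\text{ for all }t\ge t_0\}$ has positive probability. By Harris' inequality, so does its intersection with $\{\xi_1,\dots,\xi_{t_0}\le\epsilon\}$. Hence $p>0$. Since $\max_{t\le Kn}|X_t^+-st|=o(n)$ a.s., \eqref{stable} follows from Lemma \ref{compare}(i).

For \eqref{rare}, let $t$ be an integer, and let $u_i$ be the first nonnegative time at which $X^-$ hits $-i$. Say that trial $i$ succeeds if $X^-$ stays above $-i$ throughout $(u_i,u_i+t]$. Given the past at time $u_i$, this has probability at least $\pi(0,t)$, and the outcome is known by time $u_{i+1}$. So one of the first $\lfloor st/2\rfloor$ trials succeeds with probability at least $1-(1-\pi(0,t))^{\lfloor st/2\rfloor}$. Such a success implies that $X_u^->-su/2$ for some $u\ge t$. The probability of this tends to zero, because $X^-$ has speed $-s$.
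\end{proof}

We will also need Erd\H os' form of the Littlewood--Offord argument \cite{E}.

\begin{lemma}\label{LO}
There is a $C=C(\epsilon)$ such that $P(X_t=x)\le Ct^{-1/2}$ for every history, every $t\ge1$ and every $x$.
\end{lemma}

\begin{proof}
Let $R$ be the set of $u\in[1,t]$ with $\xi_u\le\epsilon$ or $\xi_u>1-\epsilon$. Condition on $R$ and on the $\xi_u$ with $u\notin R$. The steps at the times in $R$ are then independent fair signs. By monotonicity, changing one of them from $-1$ to $1$ strictly increases $X_t$. So $\{X_t=x\}$ is an antichain, and by Sperner's theorem its conditional probability is at most $C(1+|R|)^{-1/2}$. Finally, $|R|$ is binomial with parameters $t$ and $2\epsilon$.
\end{proof}

\section{A sharp threshold estimate}\label{sharp}
Let $A$ be a monotone subset of a finite-dimensional cube $[0,1]^m$, with Lebesgue measure $P(A)\in(0,1)$. Let $I_t(A)$ be the probability that changing the $t$th coordinate from $0$ to $1$ changes the indicator of $A$. We use the following inequality, from \cite{KKL,BKKKL,T}; see \cite[Section 4.5]{G} for this form. There is an absolute constant $c_0>0$ such that
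\begin{equation}\label{KKL}
\sum_tI_t(A)\ge c_0P(A)(1-P(A))\log\frac1{2\max_tI_t(A)}.
\end{equation}
Our events have no exact symmetry. We will show that their influences are small, on average over two parameters, by shifting time.

\begin{proposition}\label{threshold}
There is an absolute constant $C_0$ such that if \eqref{heavy} holds, then for all large $n$, all $u\ge0$ and all $\ell\ge\sqrt n$,
$$
P\Big(W^{n,T(n)}_{u+\ell}-W_u^{n,T(n)}<\frac\ell{\log n}\Big)\le(\log n)^{-20}.
$$
\end{proposition}

\begin{proof}
Let $h=\frac{C_0\log\log n}{2\log n}$, so that $2h\le T(n)$. For $H\in[h,2h]$ and $y\in[\frac{h\ell}4,\frac{h\ell}2]$, put
$$
Z=W^{n,H}_{u+\ell}-W^{n,H}_u,\quad A=\{Z\ge y\},\quad F_y(H)=P(A),\quad I_t=I_t(A).
$$
Here $A$ is a monotone event in $\xi_1,\dots,\xi_{u+\ell}$, and $I_t=0$ for the other $t\in\mathbb Z$. By \eqref{gain} and the sentence after it, $EZ\ge h\ell$. Since $Z\le\ell$, this gives
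\begin{equation}\label{start}
F_y(h)\ge h/2.
\end{equation}
If $H$ is varied at the $t$th step only, then the probability of a right step there varies at rate $\frac12$, and so $P(A)$ varies at rate $\frac12I_t$. Summing over $t$ gives Russo's formula,
\begin{equation}\label{Russo}
F_y'(H)=\frac12\sum_tI_t.
\end{equation}

For $j\ge1$, let $Z^{(j)}$ be computed in the same way as $Z$, but from the variables $\{\xi_{t-j}\}$. Let $A^{(j)}=\{Z^{(j)}\ge y\}$, so that $I_t(A^{(j)})=I_{t+j}$. We claim that
\begin{equation}\label{shift}
E|Z-Z^{(j)}|\le4j.
\end{equation}
Let $\sigma$ denote the steps of $W^{n,H}$. Let $\sigma'$ denote the steps of the $(n,H)$-walk started at time $-j$ from a history of right steps, and put $Z'=\sum_{u<t\le u+\ell}\sigma'_t$. Since $Z^{(j)}=\sum_{u-j<t\le u+\ell-j}\sigma_t'$, we have $|Z^{(j)}-Z'|\le2j$. Also $Z'\le Z$ by monotonicity, and
$$
E(Z-Z')=\sum_{u<t\le u+\ell}(E\sigma_t-E\sigma_{t+j})\le2j,
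$$
because the sum telescopes. This proves \eqref{shift}.

The $t$th step is determined when $\xi_t\le\epsilon$ or $\xi_t>1-\epsilon$. Therefore
$$
\epsilon I_t(A)=P(A,\ \xi_t\le\epsilon)-P(A,\ \xi_t>1-\epsilon),
$$
and the same identity holds for $A^{(j)}$. It follows that $I_t\le I_{t+j}+\epsilon^{-1}P(A\triangle A^{(j)})$. Averaging over $1\le j\le J=\lfloor\sqrt\ell\rfloor$ gives
$$
\max_tI_t\le\frac1J\sum_tI_t+\frac1{\epsilon J}\sum_{j=1}^JP(A\triangle A^{(j)}).
$$
Now average over $(H,y)\in[h,2h]\times[\frac{h\ell}4,\frac{h\ell}2]$. By \eqref{Russo}, the average of $\sum_tI_t$ is at most $2/h$. Since $\int_{\mathbb R}P(A\triangle A^{(j)})\,dy=E|Z-Z^{(j)}|$, the average of $P(A\triangle A^{(j)})$ is at most $16j/(h\ell)$. So for large $n$, the average of $\max_tI_t$ is at most
$$
\frac2{hJ}+\frac{16J}{\epsilon h\ell}\le\frac14\ell^{-1/3}.
$$

Hence there is a $y$ for which $2\max_tI_t\le\ell^{-1/3}\le n^{-1/6}$ on a set of $H$ of measure at least $h/2$. On this set, \eqref{KKL} and \eqref{Russo} give
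$$
\frac d{dH}\log\frac{F_y(H)}{1-F_y(H)}\ge\frac{c_0}{12}\log n.
$$
The derivative is nonnegative elsewhere. Integrating and using \eqref{start}, we obtain
$$
1-F_y(2h)\le\frac2h\exp\Big(-\frac{c_0}{24}h\log n\Big)\le(\log n)^{1-c_0C_0/48}.
$$
Take $C_0=48\cdot21/c_0$. Since $2h\le T(n)$ and $y\ge\ell/\log n$, the proposition follows by monotonicity.
\end{proof}

\section{Proof of Theorem \ref{coexist}}\label{proofcoexist}
In this section $n$ denotes a large power of $2$, $\lambda=\log n$, and $X=X^+$. Let $\Gamma_n$ be the set of paths $x$ such that
$$
x_t-x_u\ge\frac{t-u}{2\lambda}\quad\text{whenever }0\le u<t\le n\text{ and }t-u\ge n\lambda^{-8}.
$$
Cover $[0,n]$ by at most $2\lambda^{10}$ consecutive intervals of length $\ell=\lfloor n\lambda^{-10}\rfloor$. A path that gains at least $\ell/\lambda$ on each of them satisfies $x_t-x_u\ge(t-u-2\ell)/\lambda-2\ell$, and so it lies in $\Gamma_n$. Thus Proposition \ref{threshold} gives
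\begin{equation}\label{Gamma}
P\big(W^{n,T(n)}\notin\Gamma_n\big)\le\lambda^{-9}.
\end{equation}

We first show that $p>0$. By Lemma \ref{compare}(i), for $t\le n$ the event $\{D>t\}$ is the event that $W^{n,T(n)}$ is positive on $[1,t]$. So $\{D>n\}$ contains the intersection of $\{D>n/2\}$ and $\{W^{n,T(n)}\in\Gamma_n\}$. Both of these events are decreasing in $\xi$, and Harris' inequality gives
$$
P(D>n)\ge(1-\lambda^{-9})P(D>n/2).
$$
Since $\lambda^{-9}$ is summable over the powers of $2$, it follows that $p>0$.

Let $\hat P=P(\,\cdot\mid D=\infty)$, and put $v(n)=\hat EX_n/n$. Then $v(n)\to s(w)$ by bounded convergence. By Lemma \ref{compare}(i) and \eqref{Gamma},
\begin{equation}\label{hatGamma}
\hat P(X\notin\Gamma_n)\le\lambda^{-9}/p.
\end{equation}
Since $X_n>0$ under $\hat P$, this gives
\begin{equation}\label{vlow}
v(n)\ge\frac1{4\lambda}.
\end{equation}
We will show that $v$ loses much less than this amount over all subsequent scales.

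Call $u\ge0$ a \emph{ladder time} if $X_u>X_t$ for all $t<u$. Call it a \emph{cut time} if, in addition, $X_t>X_u$ for all $t>u$. After a ladder time $u$, and until the walk returns to the level $X_u$, every window that reaches back beyond $u$ has a positive increment. The same is true of $X$ after time $0$, until time $D$. So, given the past at a ladder time, the increments up to the first return to that level have the law of $X$ on $[0,D]$.

Let $\chi$ be the first cut time that is at least $n$. The event $\{D=\infty,\chi=u\}$ is the intersection of $\{X_t>X_u\text{ for all }t>u\}$ with an event that is determined at time $u$ and on which $u$ is a ladder time. Consequently,
\begin{equation}\label{regen}
\text{under }\hat P(\,\cdot\mid\chi=u),\text{ the path }\{X_{u+t}-X_u\}_{t\ge0}\text{ has the law of $X$ under }\hat P.
\end{equation}
Put $\eta=\lambda^{-3}$. We claim that
\begin{equation}\label{cut}
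\hat P(\chi>n+\eta n)\le\eta.
\end{equation}

Let $n'$ be the power of $2$ in $[n\lambda^2,2n\lambda^2)$. Let $\mathcal G$ be the event that $X\in\Gamma_m$ for every power of two $m\ge n'$. By \eqref{hatGamma}, $\hat P(\mathcal G^c)\le C\lambda^{-8}$. Put $r=\lceil n\lambda^{-5}\rceil$. On $\mathcal G$,
\begin{equation}\label{rise}
X_t>X_u\quad\text{whenever }0\le u\le2n\text{ and }t\ge u+r.
\end{equation}
For $t\le n'$, this follows from $X\in\Gamma_{n'}$. For $t>n'$, choose a power of two $m$ with $m/2<t\le m$; then $X_t\ge m/(4\log m)>2n\ge X_u$.

By \eqref{rise}, on $\mathcal G$ every interval $[t,t+r]\subset[0,2n]$ contains a ladder time, namely the first time at which the maximum over $[0,t+r]$ is attained. Also, a ladder time $u\le2n$ is a cut time if the walk does not return to $X_u$ within $r$ steps.

For $0\le i<M=\lfloor\eta n/(2r)\rfloor$, say that trial $i$ fails if $[n+2ri,\,n+2ri+r]$ contains a ladder time, and the walk returns to the level of the first such ladder time within $r$ steps. The outcome is known at time $n+2r(i+1)$. Given the past at time $n+2ri$, failure has $P$-probability at most $1-p$. On $\mathcal G\cap\{\chi>n+\eta n\}$, all $M$ trials fail. Therefore
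$$
\hat P(\chi>n+\eta n)\le C\lambda^{-8}+(1-p)^M/p.
$$
Since $M\ge\lambda^2/3$, this proves \eqref{cut}.

If $\chi\le n+\eta n$, then $X_\chi\ge X_n$ and $X_{2n}\ge X_{\chi+n}-\eta n$. Hence $X_{2n}-X_n\ge X_{\chi+n}-X_\chi-\eta n$. In any case, $X_{2n}-X_n\ge-n$. From \eqref{regen} and \eqref{cut}, we obtain $\hat EX_{2n}\ge2\hat EX_n-3\eta n$, and so
$$
v(2n)\ge v(n)-2(\log n)^{-3}.
$$
Iterating this from a large $n$ and using \eqref{vlow}, we conclude that
$$
s(w)\ge\frac1{4\log n}-\frac C{(\log n)^2}>0.
$$
\hfill$\square$

\section{Proof of part (i) of Theorem \ref{unique}}\label{proofi}
We begin with notation for both parts. Let $\mathbf P$ and $\mathbf E$ refer to the variables $\{U_k\}$, while $P$ and $E$ continue to refer to the walk with the weights fixed. We take $1-2\epsilon=\sum_n(q_n+v_n)$. Put
$$
\mathcal F_k=\sigma(U_0,\dots,U_k),\qquad V_k=\sum_{n\in B_k}v_n,\qquad T_k=T(L^k).
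$$
By Lemma \ref{conseq}, it is enough to fix a rational $\kappa\in(0,\frac12)$ and to show that the event
$$
\mathcal N=\{s(w)>0,\ p>2\kappa\}
$$
is $\mathbf P$-null. For integers $\tau\ge1$, define the critical drift
$$
h_k(\tau)=\min\{H:\psi(L^k,\tau,H)\ge\kappa\}.
$$
The essential point is that $h_k(\tau)$ is $\mathcal F_k$-measurable, while $T_k$ is independent of $\mathcal F_k$.

Now assume that $b_k=\theta^k$. Let $\rho=1/(L+1)$, and call $k$ \emph{good} if $U_{k+1}\ge\rho$. Put $d_k=\rho V_{k+1}$. By \eqref{blocks}, there is an integer $b\ge1$ such that $T_{k+b}\le d_k/4$ for all large $k$ and all values of the $U_j$. Let $J$ be a positive even integer, to be chosen below, and write $h_k=h_k((L^J+1)L^k)$.

We claim that, almost surely on $\mathcal N$,
\begin{equation}\label{margin}
T_k-2T_{k+b}\ge h_k\quad\text{for all large good }k.
\end{equation}
Let $S_k=T_k-T_{k+b}$, and consider the $\mathcal F_{k+b}$-measurable events
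$$
A_k=\{S_k<h_k-d_k/2\},\qquad A_k'=\{k\text{ is good},\ S_k<h_k+d_k/2\}.
$$
On $A_k$ we have $T_k<h_k$. So by \eqref{stable}, only finitely many of the $A_k$ occur on $\mathcal N$. Lowering $U_{k+1}$ by $\rho$ lowers $S_k$ by $d_k$ and does not change $h_k$. This translation maps $A_k'$ into $A_k$, and hence
$$
\mathbf P(A_k'\mid\mathcal F_k)\le\mathbf P(A_k\mid\mathcal F_k).
$$

Apply L\'evy's conditional Borel--Cantelli lemma along each residue class of $k$ modulo $b$. It shows first that $\sum_k\mathbf P(A_k\mid\mathcal F_k)<\infty$ almost surely on $\mathcal N$. It then shows that only finitely many of the $A_k'$ occur there. So for large good $k$, we have $T_k\ge S_k\ge h_k+d_k/2\ge h_k+2T_{k+b}$, which is \eqref{margin}.

Let $k(i)$ be the largest good $k\le i-b$, and put $g(i)=i-k(i)$. If we extend $\{U_k\}$ to negative indices, then $\{g(i)\}$ is stationary and ergodic, with $\mathbf P(g(0)=b+j)=(1-\rho)\rho^j$ for $j\ge0$. Since $L\rho<1$, we have $\mathbf EL^{g(0)}<\infty$. By \eqref{margin} and \eqref{long}, almost surely on $\mathcal N$ there is an $i_0$ such that
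\begin{equation}\label{step}
\pi\big(t,L^{J+k(i)}\big)\ge\kappa\quad\text{if }i\ge i_0\text{ and }L^i\le t<L^{i+1}.
\end{equation}
Define $t_0=L^{i_0}$, and $t_{r+1}=t_r+L^{J+k(i)}$ when $L^i\le t_r<L^{i+1}$. By \eqref{chain} and \eqref{step}, $\pi(0,t_r)\ge c\kappa^r$.

We count the indices $r$ with $t_r<L^I$. Suppose that $t_r\in[L^i,L^{i+1})$. If $g(i)\le J/2$, then $t_{r+1}\ge L^{i+J/2}$; so there are at most $1+2I/J$ indices of this kind. If $g(i)>J/2$, then the interval $[L^i,L^{i+1})$ contains at most $1+L^{i+1-J-k(i)}\le2L^{g(i)}$ of the $t_r$. By the ergodic theorem, the total number of indices is at most $(\gamma_J+o(1))I$ as $I\to\infty$, where
$$
\gamma_J=\frac2J+2\mathbf E\big(L^{g(0)};\ g(0)>J/2\big).
$$
Since $\gamma_J\to0$, we may choose $J$ so that $\kappa^{\gamma_J}>1/L$. Then $L^I\pi(0,L^I)\to\infty$ almost surely on $\mathcal N$. This contradicts \eqref{rare}, so $\mathbf P(\mathcal N)=0$.
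\hfill$\square$

\section{Proof of part (ii) of Theorem \ref{unique}}\label{proofii}
We keep the notation introduced at the beginning of section \ref{proofi}. When $b_k=k^{-2}(\log k)^{-125}$, we put $\alpha=1$. In both cases, for large $j$ and $k\ge j$,
\begin{equation}\label{sizes}
V_j\ge cj^{-\alpha-13/12},\qquad T_j-T_k\le C(k-j)j^{-\alpha-1},\qquad T_j\le C/j.
\end{equation}
By Fourier inversion and H\"older's inequality, a sum of $k\ge2$ independent uniform variables, on intervals of length at least $x$, has density at most $C/(x\sqrt k)$. We apply this to the part $\sum_{k<j\le2k}U_jV_j$ of $T_k$. It follows that for large $k$ and every $\mathcal F_k$-measurable $Y$,
\begin{equation}\label{density}
\mathbf P(|T_k-Y|\le x)\le Ck^{\alpha+7/12}x,\quad x>0.
\end{equation}

On $\mathcal N$, define
$$
\tau_k=\max\{\tau:\psi(L^k,\tau,T_k)\ge\kappa\},\qquad\Phi_k=\log\tau_k.
$$
By Lemma \ref{compare}(i), $\tau_k$ is nondecreasing in $k$, and $\tau_k\ge L^k$. A run of $L^k+1$ left steps rules out $\mathcal E(L^k,\tau)$, so $\Phi_k\le CL^k$. We derive a contradiction, almost surely on $\mathcal N$, in each of two cases.

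\medskip
\noindent\textbf{Case 1: $\Phi_k\ge\exp(k^{1/6})$ for infinitely many $k$.}
We will show that a run to the left, once started, lasts about as long as $X^+$ has to wait for one.

Put $\beta=\alpha+3$. By \eqref{density} and the Borel--Cantelli lemma, almost surely for all large $k$,
$$
\begin{aligned}
&|T_k-h_k(\lceil\exp(2^i)\rceil)|>k^{-\beta}&&\text{for all integers }0\le i\le Lk,\\
&|T_k-h_k(\lceil e^j\rceil)|>k^{-\beta}j^{-1}\log^{-2}(j+1)&&\text{for all integers }j\ge1.
\end{aligned}
$$
Choose $i$ with $\Phi_k/2<2^i\le\Phi_k$, and take $j=\lfloor\Phi_k\rfloor$. For large $k$ we have $i\le Lk$, since $\Phi_k\le CL^k$. Both of the corresponding critical drifts are at most $T_k$, by the definition of $\tau_k$. So \eqref{long} gives, for all large $k$ with $e^{\Phi_k/2}>L^k$,
\begin{align}
&\pi\big(a,e^{\Phi_k/2}-L^k\big)\ge\kappa&&\text{if }2T(a)\le k^{-\beta};\label{tol1}\\
&\pi\big(a,\tau_k/e-L^k\big)\ge\kappa&&\text{if }2T(a)\le k^{-\beta}\Phi_k^{-1}\log^{-2}(\Phi_k+1).\label{tol2}
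\end{align}

Let $k$ be large, with $\Phi_k\ge\exp(k^{1/6})$. Put
$$
k'=4\lceil k^{\beta+1}\rceil,\quad a=L^{k'/4},\quad a_1=e^{\Phi_k/3},\quad a_2=e^{\Phi_{k'}/3},\quad\tau=\tau_{k'}.
$$
Note that $\Phi_{k'}\ge\Phi_k\ge\exp(k^{1/6})$, which exceeds any power of $k'$. By \eqref{sizes},
$$
2T(a)\le k^{-\beta},\qquad2T(a_1)\le C/\Phi_k\le(k')^{-\beta}.
$$
We also have
$$
2T(a_2)\le(k')^{-\beta}\Phi_{k'}^{-1}\log^{-2}(\Phi_{k'}+1).
$$
For $\alpha>1$, this follows from $T(a_2)\le C\Phi_{k'}^{-\alpha}$. For $\alpha=1$, it follows from $T(a_2)\le C\Phi_{k'}^{-1}(\log\Phi_{k'})^{-125}$, because $(\log\Phi_{k'})^{123}\ge k^{20.5}$ and $(k')^\beta\le Ck^{20}$.

Now apply \eqref{tol1} at the level $k$, then \eqref{tol1} at the level $k'$, and then \eqref{tol2} at the level $k'$. With \eqref{chain}, this gives
\begin{equation}\label{lasts}
\pi(a,\tau/3)\ge\pi(a,a_1)\,\pi(a_1,a_2)\,\pi(a_2,\tau/3)\ge\kappa^3.
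\end{equation}

Write $X=X^+$, and let $S$ be the first time $t\ge0$ at which $\max_{0\le u\le t}X_u-X_t=a$. We claim that
\begin{equation}\label{starts}
P(S\le\tau+1)\ge\kappa/2.
\end{equation}
A run of $a$ left steps forces $S$ to occur, so $P(S>\tau+1)\le(1-\epsilon^a)^{\lfloor\tau/a\rfloor}$. This proves \eqref{starts} when $\tau>\exp(a^{3/2})$.

Suppose then that $\tau\le\exp(a^{3/2})$. Since $L^{k'}=a^4$, the definition of $\tau$ gives $P(X\in\mathcal E(a^4,\tau+1))<\kappa$. Also $p>2\kappa$. So with probability greater than $\kappa$, there are times $0\le u<t\le\tau+1$ with $t-u>a^4$ and $X_t\le X_u$. If in addition $S>\tau+1$, then on $[u,t]$ the walk stays above $X_u-a$ and below $X_t+a\le X_u+a$.

By Lemma \ref{LO}, from any history, the increment over $\lceil Ca^2\rceil$ steps has absolute value at least $2a$ with probability at least $\frac12$. So for a given $u$, confinement to $(X_u-a,X_u+a)$ for $a^4$ steps has probability at most $e^{-ca^2}$. Since $(\tau+1)e^{-ca^2}\to0$, \eqref{starts} follows.

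At time $S$, the past is the reflection of an $a$-record. By \eqref{lasts} and \eqref{starts}, with probability at least $\kappa^4/2$ there is a time $S\le\tau+1$ such that
$$
X_{S+\lceil\tau/3\rceil}<X_S.
$$
This holds for arbitrarily large values of $\tau$. It contradicts the fact that $\max_{t\le2\tau}|X_t-s(w)t|=o(\tau)$ a.s., with $s(w)>0$.

\medskip
\noindent\textbf{Case 2: $\Phi_k<\exp(k^{1/6})$ for all large $k$.}
We will show that the long windows now reverse a run too slowly, so that \eqref{rare} fails. Put
$$
\ell_k=\lfloor L^k\exp(-2k^{1/6})\rfloor,\qquad\delta_k=k^{-\alpha-1},\qquad M_k(H)=\frac1{\ell_k}EW^{\ell_k,H}_{\ell_k}.
$$
We first claim that, for all large $k$,
\begin{equation}\label{slow}
M_k\big(T(\ell_k)-2T_k\big)\ge-\delta_k.
\end{equation}

Suppose that \eqref{slow} fails for a large $k$. Write $n=L^k$, $\ell=\ell_k$, $\delta=\delta_k$ and $W=W^{n,T(n)}$. The windows in $(\ell,n]$ have total weight $T(\ell)-T(n)$. So from any history, the steps of the $(n,T(n))$-walk dominate those of the $(\ell,2T(n)-T(\ell))$-walk started from a history of left steps. The latter is the reflection of $W^{\ell,T(\ell)-2T(n)}$. Thus the increments of $W$ over consecutive intervals of length $\ell$ dominate IID variables in $[-\ell,\ell]$ whose mean exceeds $\delta\ell$.

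By Hoeffding's inequality, for $u\ge0$ and $m>n$,
$$
P(W_{u+m}\le W_u)\le\exp\big(-\lfloor m/\ell\rfloor\delta^2/8\big).
$$
Sum this over $m>n$ and $0\le u\le\tau^*=\lceil\exp(\exp(k^{1/6}))\rceil$. Since $n/\ell\ge\exp(2k^{1/6})$, the sum tends to zero as $k\to\infty$. By Lemma \ref{compare}(i), $W$ is positive on $[1,n]$ with probability at least $p$. Therefore $\psi(n,\tau^*,T_k)\ge p-o(1)>\kappa$. This means that $\tau_k\ge\tau^*$, contrary to the assumption of Case 2. So \eqref{slow} holds.

We now use the random weights to improve \eqref{slow}. Let $K$ be a power of $2$. For $K/2<k\le K$, we can write $T(\ell_k)-2T_k=Y_k-T_K$, where $Y_k$ is $\mathcal F_K$-measurable. The function $M_k$ is nondecreasing, and it too is $\mathcal F_K$-measurable. Define
$$
y_K=\sup\{y:M_k(Y_k-y)\ge-\delta_k\text{ for all }K/2<k\le K\}.
$$
By \eqref{slow}, $T_K\le y_K$ for large $K$. By \eqref{density}, we have $\mathbf P(|T_K-y_K|\le K^{-\alpha-2/3})\le CK^{-1/12}$, which is summable over the powers of $2$. So almost surely in the present case, $T_K+K^{-\alpha-2/3}<y_K$ for large $K$.

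Put $\mu_k=(2k)^{-\alpha-2/3}$. We have shown that $M_k(T(\ell_k)-2T_k-\mu_k)\ge-\delta_k$ for all large $k$. Now \eqref{gain} gives
\begin{equation}\label{drift}
M_k(H_k)\ge\frac{\mu_k}2-\delta_k\ge\frac{\mu_k}4,\qquad\text{where }H_k=T(\ell_k)-2T_k-\frac{\mu_k}2.
\end{equation}

Next we convert this drift into a climb. Write $\ell=\ell_k$, $W=W^{\ell,H_k}$ and $z_k=\lceil\mu_k\ell/8\rceil$. Let $\varpi_k$ be the probability that $W$ hits $z_k$ by time $\ell$, before returning to $0$. Let $R$ be the number of times $t\in[0,\ell)$ after which $W$ hits $W_t+z_k$ by time $\ell$, before returning to $W_t$.

By considering the last visit in $[0,\ell]$ to each of the levels $0,1,\dots,W_\ell-z_k$, we see that $R\ge W_\ell-z_k+1$. Hence $ER\ge\mu_k\ell/8$, by \eqref{drift}. On the other hand, the steps after any time $t$ are dominated by those of a fresh copy of $W$, so $ER\le\ell\varpi_k$. Therefore $\varpi_k\ge\mu_k/8$.

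Finally, let $j$ be large, and take $k=j+\lfloor j^{1/4}\rfloor$. By \eqref{sizes},
$$
2(T_j-T_k)\le Cj^{-\alpha-3/4}\le\mu_k/2,
$$
and so $T(\ell_k)-2T_j\ge H_k$. Also $z_k\ge L^{j+\lceil j^{1/5}\rceil}$. Thus \eqref{high} gives
$$
\pi\big(L^j,L^{j+\lceil j^{1/5}\rceil}\big)\ge\varpi_k\ge j^{-\alpha-1}.
$$
Starting from a fixed large $j$, the map $j\mapsto j+\lceil j^{1/5}\rceil$ passes $I$ after $O(I^{4/5})$ iterations. So by \eqref{chain},
$$
\pi(0,L^I)\ge\exp(-CI^{4/5}\log I)
$$
for large $I$. This contradicts \eqref{rare}.

Both cases are impossible outside a null set, and so $\mathbf P(\mathcal N)=0$.
\hfill$\square$

\end{document}
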